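\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Even moments of six Bessel functions and a central derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integrals of $K_0^6$, $I_0K_0^5$ and $I_0^2K_0^4$ are critical $L$-values of a newform of weight 6 and level 24, as conjectured by Broadhurst and Roberts. The central value of this $L$-function vanishes, and we prove that its central derivative is a $2\times2$ determinant of Bessel moments. Two hyperbolic lattice sums are evaluated along the way.
\end{abstract}

\maketitle

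\section{Introduction}

Write $I_0$ and $K_0$ for the modified Bessel functions of order zero, and put
\[
M(a,b,c):=\int_0^\infty I_0(t)^aK_0(t)^b\,t^c\,\d t .
\]
For odd $c$ these are Feynman integrals in two dimensions. Broadhurst \cite{Br} conjectured that several odd moments with $a+b=6$ or $8$ are critical $L$-values of modular forms of level 6, and Zhou \cite{Zh1} proved this.

Broadhurst and Roberts \cite{BR} also studied the even moments. They found numerically that those with $a+b=6$ belong to the $L$-function of the newform
\[
f(\tau)=q-9q^3-34q^5-240q^7+81q^9-\cdots,\qquad q=e^{2\pi i\tau},
\]
of weight 6 and level 24. We prove their conjecture in the form
\begin{equation}\label{critical}
M(1,5,0)=144\,L(f,5),\qquad M(0,6,0)=3\pi^2M(2,4,0)=108\pi^2L(f,4).
\end{equation}
The functional equation of $L(f,s)$ is odd, so \eqref{critical} accounts for all its nonzero critical values. At the centre the Beilinson--Bloch conjecture predicts that the derivative is a period times a height. The integral $M(3,3,2)$ diverges logarithmically, and we replace it by
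\[
M^*:=\int_0^\infty\Bigl(t^2I_0(t)^3K_0(t)^3-\tfrac14I_0(t)K_0(t)\Bigr)\d t .
\]
Our main result is
\begin{equation}\label{main}
M(1,5,2)\,M(3,3,0)-M(1,5,0)\,M^*=\frac{5\pi^2}{4}\,L'(f,3).
\end{equation}
Section \ref{s2} proves \eqref{critical}. In Section \ref{s3} we turn the determinant in \eqref{main} into a lattice sum, and in Section \ref{s4} we evaluate that sum.

The relation $M(0,6,0)=3\pi^2M(2,4,0)$ is one of Zhou's sum rules \cite{Zh2}. Chuang and Yu \cite{Ch} proved linear and quadratic relations among the even moments, and Lim, Tu and Yu \cite{LTY} study the associated Galois representations and their modularity. Irwin \cite{Ir} has recently reported numerical relations with quasi-periods at level 24. As far as we know, no evaluation of these six-Bessel moments in terms of $L(f,s)$ has been proved before. The connection with $f$ is the discovery of Broadhurst and Roberts, and we claim priority only for the proofs.

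\section{Critical $L$-values}\label{s2}

We use a modular change of variable to turn a moment into a Mellin transform. Rogers, Wan and Zucker \cite{RWZ} did this for elliptic integrals, and Zhou \cite{Zh1} combined it with Parseval's theorem for the odd Bessel moments.

Let $\Gamma$ be the group generated by $\Gamma_0(6)$ and its Atkin--Lehner involutions. Half of a fundamental domain for $\Gamma$ is
\[
\mathcal D=\bigl\{\tau:\ 0\le\Re\tau\le\tfrac12,\ |\tau|^2\ge\tfrac16,\ |\tau-\tfrac12|^2\ge\tfrac1{12}\bigr\}.
\]
It has right angles at $i/\sqrt6$, at $\rho:=(2+i\sqrt2)/6$ and at $\frac12+i/\sqrt{12}$. The group is generated by $\tau\mapsto\tau+1$, by $\tau\mapsto-1/(6\tau)$, and by the half-turn $\sigma(\tau)=(2\tau-1)/(6\tau-2)$ about $\rho$. Set
\[
\omega=\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau),\qquad
w=\Bigl(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\Bigr)^6,\qquad z=\frac{w+w^{-1}}2 .
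\]
We need the known modular parametrization of the Green function of the cubic lattice \cite{PS,Be}. The function $z^2$ is a Hauptmodul for $\Gamma$, and $\omega^2$ is a form of weight 4 on $\Gamma$. The function $z$ maps $\mathcal D$ onto the fourth quadrant, with values $3,1,0$ at the three vertices. With $\Delta=(z^2-1)(z^2-9)$, the solutions of
\begin{equation}\label{ode}
\Delta U'''+\tfrac32\Delta'U''+(7z^2-12)U'+zU=0
\end{equation}
are the functions $\omega(\tau)a(\tau)$, where $a$ is a polynomial of degree at most 2.

Define a character of $\Gamma$ by $z(\gamma\tau)=\chi(\gamma)z(\tau)$. It is $1$ on the half-turns about the first two vertices, and $-1$ on the third half-turn and on $\tau\mapsto\tau+1$. Comparing zeros and leading terms gives
\begin{equation}\label{dz}
(\d z/\d\tau)^2=-4\pi^2\omega^2\Delta .
\end{equation}
The cusp form
\[
F(\tau):=\frac{2i}{\pi}\,\omega^2\,\frac{\d z}{\d\tau}=q^{1/2}(1-9q-34q^2-240q^3+\cdots)
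\]
has weight 6 and character $\chi$. Its zeros are simple and lie where $z^2=1$ or $9$. Every form of this weight and character vanishes at those points and at the cusp, so it is a multiple of $F$.

Let $V$ be the space of weight 6 modular forms on $\Gamma_0(24)$ fixed by the involutions $W_3$ and $W_{24}$. The group involved has genus zero, two cusps and four elliptic points of order two. So $V$ has dimension 5, and its cusp forms have dimension 3. Let $g_4=\eta^{12}(2\tau)$ and $g_6=q+4q^2-9q^3+\cdots$ be the weight 6 newforms of levels 4 and 6, and let $G_6=-\frac1{504}+\sum\sigma_5(n)q^n$. Then $V$ contains
\begin{align*}
h_4&=g_4(\tau)-8g_4(2\tau)+27g_4(3\tau)-216g_4(6\tau),\qquad h_6=g_6(\tau)-64g_6(4\tau),\\
e_1&=G_6(\tau)+3^3G_6(3\tau)+8^3G_6(8\tau)+24^3G_6(24\tau),\\
e_2&=G_6(2\tau)+2^3G_6(4\tau)+3^3G_6(6\tau)+6^3G_6(12\tau).
\end{align*}
It also contains $F(2\tau)$. Indeed, the eta quotients $\omega(2\tau)$ and $w(2\tau)$ have level 24. After rescaling, $W_{24}$ and $W_3$ become $\tau\mapsto-1/(6\tau)$ and $\left(\begin{smallmatrix}3&-2\\6&-3\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\6&1\end{smallmatrix}\right)$, and $\chi=1$ on both. We record the coefficients that will be used.
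\begin{equation}\label{table}
\begin{array}{c|ccccccc}
 &q^0&q^1&q^2&q^3&q^4&q^6&q^{12}\\ \hline
F(2\tau)&0&1&0&-9&0&0&0\\
h_4&0&1&-8&15&0&-120&0\\
h_6&0&1&4&-9&-48&-36&432\\
e_1&-57/2&1&33&271&1057&&\\
e_2&-1/2&0&1&0&41&&
\end{array}
\end{equation}
These five forms are a basis of $V$. The only cusp forms in $V$ supported on odd exponents are the multiples of $F(2\tau)$, so $F(2\tau)$ is an eigenform of $T_p$ for $p\ge5$. Its $T_5$-eigenvalue is $-34$. The weight 6 newforms whose level properly divides 24 have $T_5$-eigenvalues $6,54,-66,-74$ \cite{LMFDB}. Hence $F(2\tau)$ is a newform, and $F(2\tau)=f(\tau)$.

\begin{lemma}\label{transforms}
For $\Im z<0$, take the branch $\tau(z)$ which maps the fourth quadrant to $\mathcal D$. Then
\begin{align*}
A(z)&:=\int_0^\infty I_0K_0^2\,e^{zt}\,\d t=2\pi^2\omega\,\bigl((\tau-1)^2-\tfrac16\bigr)&&(\Re z\le1),\\
B(z)&:=\int_0^\infty I_0^2K_0\,e^{-zt}\,\d t=-2\pi i\,\omega\,\tau&&(\Re z\ge1),\\
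C(z)&:=\int_0^\infty K_0^3\cosh zt\,\d t=3\pi^3i\,\omega\,\bigl(\tau^2-\tau+\tfrac16\bigr)&&(|\Re z|<3).
\end{align*}
\end{lemma}

\begin{proof}
Put $\vartheta=t\,\d/\d t$. A product $u$ of three factors $I_0$ or $K_0$ satisfies
\[
\vartheta^4u-2t^2(5\vartheta^2+10\vartheta+6)u+9t^4u=0 .
\]
Multiply by $e^{-zt}/t$ and integrate by parts. The Laplace transform of $u$ satisfies \eqref{ode} up to the boundary term $\lim_{t\to0}\vartheta^3u$, which vanishes unless $u=K_0^3$. The operator in \eqref{ode} is odd in $z$, so that constant cancels in $C$. Thus $A,B,C$ solve \eqref{ode}.

The polynomials are determined by the behaviour at infinity. Near zero we have $K_0(t)=-\log(t/2)-\gamma+O(t^2\log t)$. So for large $s$ the Laplace transforms of $I_0^2K_0$, $I_0K_0^2$, $K_0^3$ are
\[
\frac{\ell+o(1)}s,\qquad\frac{\ell^2+\pi^2/6+o(1)}s,\qquad\frac{\ell^3+\pi^2\ell/2+2\zeta(3)+o(1)}s,\qquad \ell=\log2s .
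\]
We use the first two for real $s$ and the last for imaginary $s$. Up to $O(z^{-2})$ we have $2z\omega=1$, $\log 2z=-\pi i\tau$ and $\log(-2z)=-\pi i(\tau-1)$. The three formulas follow.
\end{proof}

\begin{theorem}
The evaluations \eqref{critical} hold.
\end{theorem}

\begin{proof}
On the line $\tau=\frac12+iy$ write $z=-ix$, $\omega=i\Omega$ and $F=ig$, with $x,\Omega,g$ real. As $y$ runs over $(0,\infty)$, the variable $x$ runs over $\mathbb R$, and $\Omega^2\,\d x=\frac\pi2g\,\d y$. Lemma \ref{transforms} gives
\begin{equation}\label{fourier}
\begin{gathered}
\int_0^\infty I_0K_0^2\cos xt\,\d t=2\pi^2y\,\Omega,\qquad
\int_0^\infty I_0K_0^2\sin xt\,\d t=2\pi^2\bigl(y^2-\tfrac1{12}\bigr)\Omega,\\
\int_0^\infty K_0^3\cos xt\,\d t=3\pi^3\bigl(y^2+\tfrac1{12}\bigr)\Omega ,
\end{gathered}
\end{equation}
first for $x>0$ and then for all $x$ by continuation. Put
\[
\mu_j=\int_0^\infty F(iy)y^j\,\d y=\frac{j!}{\pi^{j+1}}L(f,j+1),\qquad \nu_j=\int_0^\infty g\,y^j\,\d y .
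\]
The half-turns about the first and third vertices give $\mu_j=-6^{2-j}\mu_{4-j}$ and $\nu_j=12^{2-j}\nu_{4-j}$. In particular $L(f,3)=0$. Parseval's theorem applied to \eqref{fourier} gives
\begin{gather*}
M(1,5,0)=6\pi^5\nu_3,\qquad M(0,6,0)=\tfrac92\pi^6\bigl(2\nu_4+\tfrac16\nu_2\bigr),\\
M(2,4,0)=2\pi^4\nu_2=2\pi^4\bigl(2\nu_4-\tfrac16\nu_2\bigr).
\end{gather*}
Hence $\nu_4=\frac7{12}\nu_2$ and $M(0,6,0)=3\pi^2M(2,4,0)$.

The differential $F(\tau)(3\tau-1)^2\d\tau$ is invariant under $\sigma$, and $\sigma$ exchanges opposite sides of the ideal quadrilateral $\infty,0,\frac13,\frac12$. By Cauchy's theorem its integrals from $0$ to $\infty$ and from $\frac12$ to $\infty$ are equal. That is,
\[
-36\mu_3-36i\mu_4=9\nu_2-36\nu_4-36i\nu_3 .
\]
So $\nu_3=\mu_4$ and $\nu_2=3\mu_3$, which proves \eqref{critical}.
\end{proof}

\begin{remark}
The numbers $\nu_j$ are periods of the twist $f\otimes\chi_{-4}$. The proof therefore also gives $M(1,5,0)=36\pi L(f\otimes\chi_{-4},4)$ and $M(2,4,0)=4\pi L(f\otimes\chi_{-4},3)$.
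\end{remark}

\section{Reduction of the determinant}\label{s3}

Let $P_2(x)=\frac12(3x^2-1)$ and $Q_2(x)=\frac12P_2(x)\log\frac{x+1}{x-1}-\frac32x$ be the Legendre functions. Define
\[
\mathcal G:=\sum_{\substack{x^2-3m^2-6n^2=1\\ x>1}}(-1)^{x-1}Q_2(x),\qquad
\kappa:=\frac{64\pi^2}{3}\,\eta^8(i\sqrt2),
\]
where $x,m,n$ are integers. Since $Q_2(x)=O(x^{-3})$, the sum converges absolutely.

\begin{theorem}\label{reduction}
Formula \eqref{main} holds if and only if
\begin{equation}\label{lattice}
\frac32-\frac12\log\frac\kappa2-\mathcal G=\frac{3\pi^2}{64}\,\frac{L'(f,3)}{L(f,5)} .
\end{equation}
\end{theorem}

We first recognize $\mathcal G$ as a higher Green's function on the diagonal. Let $d$ denote hyperbolic distance. Note that $z(v)=\pm1$ for $v\in\Gamma\rho$.

\begin{lemma}\label{orbit}
We have $\mathcal G=\sum_{v\in\Gamma\rho,\ v\ne\rho}z(v)\,Q_2(\cosh d(\rho,v))$.
\end{lemma}

\begin{proof}
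The discriminant $-8$ has class number one, so the Heegner points of level 6 and discriminant $-8$ form a single orbit under $\Gamma$ \cite[\S I.1]{GKZ}. They are the roots $v$ of $6a\tau^2+4b\tau+c$ with $3ac-2b^2=1$ and $a>0$. The substitution
\[
x=\tfrac32(a+c)+2b,\qquad m=\tfrac12(a-c),\qquad n=\tfrac12(a+c)+b
\]
is a bijection onto the integer solutions of $x^2-3m^2-6n^2=1$ with $x>0$, and $x=\cosh d(\rho,v)$. Also $b$ is odd exactly when $a\equiv c\pmod4$, so $x\equiv b\pmod 2$. The translation $\tau\mapsto\tau+1$ changes the parity of $b$, the map $\tau\mapsto-1/(6\tau)$ preserves it, and $\sigma$ preserves $x$. Hence $z(v)=(-1)^{x-1}$.
\end{proof}

If $U_1=\omega a$ and $U_2=\omega b$ solve \eqref{ode}, then differentiation shows that
\[
\{U_1,U_2\}:=\Delta\bigl((U_1U_2)''-3U_1'U_2'\bigr)+\tfrac12\Delta'(U_1U_2)'+(z^2-2)U_1U_2
\]
is constant. Letting $z\to\infty$, we find that it equals $-(a''b+ab''-a'b')/(4\pi^2)$, where $a$ and $b$ are differentiated in $\tau$. Dividing by $z^2-1$ gives
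\begin{equation}\label{bilinear}
3(z^2-9)U_1'U_2'=X'+R\,U_1U_2-\frac{\{U_1,U_2\}}{z^2-1},
\end{equation}
where
\[
X=(z^2-9)(U_1U_2)'-\frac{8z\,U_1U_2}{z^2-1},\qquad R=1-\frac9{z^2-1}-\frac{16}{(z^2-1)^2}.
\]

Near $\rho$ we use the disc coordinate $\zeta=\sqrt6\,\bar\rho\,(\tau-\rho)/(\tau-\bar\rho)$. It is real on the circle $|\tau|^2=\frac16$, and $\sigma$ acts by $\zeta\mapsto-\zeta$. So $z$ is an even function of $\zeta$ with real Taylor coefficients. By \eqref{dz},
\begin{equation}\label{local}
z-1\sim16\pi^2\omega(\rho)^2(\tau-\rho)^2,\qquad |z-1|\sim\kappa|\zeta|^2 .
\end{equation}
For the second relation, note that $\rho,2\rho,3\rho,6\rho$ are all $SL_2(\mathbb Z)$-equivalent to $i\sqrt2$. This gives $|\omega(\rho)|^2=6\eta^8(i\sqrt2)$.

\begin{lemma}\label{poincare}
Put $N_v(\tau)=(\tau-v)(\tau-\bar v)/\Im v$ and $\Psi=\sum_{v\in\Gamma\rho}z(v)N_v^{-3}$. There is a real number $\beta$ such that
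\[
FR=\beta F-8\pi^{-3}\Psi .
\]
\end{lemma}

\begin{proof}
We have $|N_v(\tau)|=2y\sinh d(\tau,v)$, where $y=\Im\tau$, so the series converges away from $\Gamma\rho$. Summing first over the translates of each $v$ gives
\begin{equation}\label{decay}
\sum_v|N_v(\tau)|^{-3}=O(y^{-5})\qquad(y\to\infty).
\end{equation}
Thus $\Psi$ has weight 6 and character $\chi$, and it vanishes at the cusp.

The function $(\tau-\bar\rho)^6FR$ is odd in $\zeta$ and has a pole of order three. Apply \eqref{bilinear} with $U_1=U_2=\omega\,(\tau-\bar\rho)^2$. This solution is even in $\zeta$, hence holomorphic in $z$, and $\{U_1,U_1\}=0$. So $RU_1^2\,\d z$ has no residue. Therefore the principal part of $(\tau-\bar\rho)^6FR$ is a multiple of $\zeta^{-3}$, as is $(\tau-\bar\rho)^6N_\rho^{-3}$. By \eqref{local},
\[
FR\sim-i\pi^{-3}(\tau-\rho)^{-3}\sim-8\pi^{-3}N_\rho^{-3}.
\]
Hence $FR+8\pi^{-3}\Psi$ is holomorphic, and so it is a multiple of $F$. All these functions are real on the imaginary axis.
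\end{proof}

The next proof uses the description of higher Green's functions by Eichler integrals of such series, which is due to Mellit \cite{Me}. We derive the case that we need.

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $u_1=I_0K_0^2$, let $u_2$ be $K_0^3$ or $I_0^2K_0$, and put $u=u_1u_2$. Bessel's equation and the Wronskian $K_0\vartheta I_0-I_0\vartheta K_0=1$ give
\begin{equation}\label{bessel}
9t^2u+(tu_1)'(tu_2)'=\tfrac{36}5t^2u+\bigl(1+\vartheta+\tfrac3{10}\vartheta^2\bigr)u+
\begin{cases}0,&u_2=K_0^3,\\ \frac15I_0K_0,&u_2=I_0^2K_0.\end{cases}
\end{equation}
The middle term on the right has integral $\frac3{10}\int_0^\infty u\,\d t$. We apply Parseval's theorem to the left side in both cases.

We shall use the following fact. If $p$ is a real polynomial of degree at most 4, then $N_v^{-3}p\,\d\tau$ is real and regular on $\mathbb R\cup\{\infty\}$. So $\Im\int N_v^{-3}p\,\d\tau$ vanishes on closed paths and on paths between boundary points.

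\smallskip
\emph{Step 1: $u_2=K_0^3$.} Let $U_1,U_2$ be the two cosine transforms in \eqref{fourier}. Then $\{U_1,U_2\}=0$. The left side of \eqref{bessel} has integral $\frac1\pi\int_{\mathbb R}(x^2+9)\frac{\d U_1}{\d x}\frac{\d U_2}{\d x}\,\d x$. By \eqref{bilinear},
\[
\tfrac{108}5M(1,5,2)+\tfrac9{10}M(1,5,0)=\frac1\pi\int_{\mathbb R}R\,U_1U_2\,\d x
=3\pi^5\,\Im\int_{1/2}^{1/2+i\infty}FR\,p_1\,\d\tau,
\]
where $p_1=(\tau-\frac12)^3-\frac1{12}(\tau-\frac12)$. Insert Lemma \ref{poincare}. Termwise integration of $\Psi$ is justified by \eqref{decay} and the symmetry $y\mapsto1/(12y)$, and each term contributes zero. Hence
\begin{equation}\label{beta}
\tfrac{108}5M(1,5,2)+\tfrac9{10}M(1,5,0)=\beta M(1,5,0).
\end{equation}

\smallskip
\emph{Step 2: $u_2=I_0^2K_0$.} The functions $A$ and $B$ are holomorphic in $\zeta$, and they are real for $z<1$ and $z>1$ respectively. Together with the asymptotics of $I_0$ and $K_0$ at infinity, this gives
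\begin{equation}\label{AB}
\begin{aligned}
A&=A_0-\tfrac{\pi}{\sqrt2}\sqrt{1-z}+A_1(z-1)+\cdots,\\
B&=B_0-\tfrac1{\sqrt2}\sqrt{z-1}+B_1(z-1)+\cdots,
\end{aligned}
\end{equation}
with real $A_j,B_j$. Multiply \eqref{bessel} by $e^{-2\delta t}$ and integrate. We have the classical transform
\[
\int_0^\infty I_0K_0\,e^{-2\delta t}\d t=\tfrac12K\bigl(\sqrt{1-\delta^2}\bigr)=\tfrac12\log\frac4\delta+o(1),
\]
where $K$ is the complete elliptic integral. So as $\delta\to0$,
\[
\tfrac{36}5M^*+\tfrac3{10}M(3,3,0)+\log\frac4\delta
=\frac1{2\pi i}\int_{\Re z=1}(z^2-\delta^2-9)A'(z-\delta)B'(z+\delta)\,\d z+o(1).
\]
By \eqref{AB}, the integrand at $z=1+ix$ is $\pi(\delta^2+x^2)^{-1/2}+O(|x|^{-1/2})$ for small $x$. The segment $|x|<\epsilon$ therefore contributes $\log(2\epsilon/\delta)+O(\sqrt\epsilon)+o(1)$. Letting $\delta\to0$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{limit}
\tfrac{108}5M^*+\tfrac9{10}M(3,3,0)=\lim_{\epsilon\to0}\Bigl(3\log\frac\epsilon2+\frac1\pi\Im\int_{1-i\infty}^{1-i\epsilon}3(z^2-9)A'B'\,\d z\Bigr).
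\end{equation}

Now use \eqref{bilinear}. The differential $A'B'\,\d z$ has only a simple pole in $\zeta$. So the negative powers of $\zeta$ in $X$ cancel those in a primitive of $RAB\,\d z$, and we omit them from both. Three contributions remain.

(a) In the lower half-plane $\sqrt{1-z}=i\sqrt{z-1}$. By \eqref{AB}, the part of $AB$ that is even in $\zeta$ is $Y_0+Y_1(z-1)+\cdots$, with $Y_0$ real and $\Im Y_1=\pi/2$. The constant term of $X$ is $-12Y_1$ plus a real multiple of $Y_0$. So $X$ contributes $-6$.

(b) We have $\{A,B\}=2\pi i$. The last term of \eqref{bilinear} contributes $-\log(\epsilon/2)+o(1)$.

(c) By Lemma \ref{transforms}, $AB\,\d z=-2\pi^4Fp\,\d\tau$ with $p=\tau\bigl((\tau-1)^2-\frac16\bigr)$. By Lemma \ref{poincare} and Parseval's theorem, the term $RAB$ contributes
\[
\beta M(3,3,0)-16\sum_{v\in\Gamma\rho}z(v)\,\Im\int_{\tau_\epsilon}^{i\infty}N_v^{-3}p\,\d\tau+o(1),
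\]
where $z(\tau_\epsilon)=1-i\epsilon$. The interchange is justified by \eqref{decay}, since $p$ is cubic. If $v$ has disc coordinate $\xi$, then
\[
N_v^{-3}p\,\d\tau=\frac i8\,n_\xi(\zeta)^{-3}\,\tilde p(\zeta)\,\d\zeta,\qquad n_\xi(\zeta)=\frac{(\zeta-\xi)(1-\bar\xi\zeta)}{1-|\xi|^2},
\]
where
\[
\tilde p=p\Bigl(\frac{\d\zeta}{\d\tau}\Bigr)^2=-\zeta^2\Bigl(\sqrt2-\frac{\sqrt3}2(\zeta+\zeta^{-1})\Bigr)\Bigl(\sqrt2-\frac{i\sqrt6}3(\zeta-\zeta^{-1})\Bigr).
\]
The coefficient of $\zeta^2$ in $\tilde p$ is $-2$. The termwise primitive of $\zeta^{-3}\tilde p$ is purely imaginary on the unit circle. So the term $v=\rho$ contributes $-4\log|\zeta|$, which is $-2\log(\epsilon/\kappa)+o(1)$ by \eqref{local}.

In the other terms we may put $\epsilon=0$. The points $\xi$ and their signs are preserved by $\xi\mapsto-\xi$ and $\xi\mapsto\bar\xi$. Averaging over these symmetries removes the odd part of $\tilde p$ and the imaginary parts of its coefficients, which leaves $-2\zeta^2$. Move $\xi$ to $0$ and $0$ to $r=|\xi|$ by an automorphism of the disc. Since
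\[
\int_r^1\zeta^{-3}n_r(\zeta)^2\,\d\zeta=Q_2\Bigl(\frac{1+r^2}{1-r^2}\Bigr)=Q_2(\cosh d(\rho,v)),
\]
these terms contribute $4\mathcal G$, by Lemma \ref{orbit}.

\smallskip
Substituting (a)--(c) in \eqref{limit} gives
\[
\tfrac{108}5M^*+\tfrac9{10}M(3,3,0)=\beta M(3,3,0)-6+2\log\frac\kappa2+4\mathcal G .
\]
Eliminating $\beta$ by \eqref{beta}, we find
\[
M(1,5,2)M(3,3,0)-M(1,5,0)M^*=\frac5{27}M(1,5,0)\Bigl(\frac32-\frac12\log\frac\kappa2-\mathcal G\Bigr).
\]
Since $M(1,5,0)=144L(f,5)$, the theorem follows.
\end{proof}

\section{The central derivative and lattice sums}\label{s4}

Equation \eqref{lattice} is a formula of Gross--Zagier type, and we follow the analytic method of \cite[Ch.~IV]{GZ}. The theorems there assume that the discriminant is odd and prime to the level. Here the discriminant is $-8$ and the level is $24$, so we carry out the computation directly.

Let $\varepsilon=\chi_{-8}$. Put $r(n)=\sum_{d\mid n}\varepsilon(d)$ and $r(0)=\frac12$, so that
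\[
\Theta:=\sum_{n\ge0}r(n)q^n=\frac12\sum_{m,n}q^{m^2+2n^2}.
\]
Arithmetic functions are zero at non-integers, and $Y=4\pi y$. For $k=1,3$ let
\[
E_k(\tau,s)=\frac12\sum_{(c,d)\ne(0,0)}\frac{\varepsilon(d)\,y^s}{(8c\tau+d)^k\,|8c\tau+d|^{2s}},
\]
continued analytically in $s$. Write $\langle h,f\rangle=\int h\bar f\,y^4\,\d x\,\d y$, the integral being over a fundamental domain for $\Gamma_0(24)$.

Suppose that $h$ has weight $6-k$, level 8, character $\varepsilon$ and moderate growth. The terms of $E_k(3\tau,s)$ with $3\mid d$ form a multiple of $E_k(\tau,s)$, and functions of level 8 are orthogonal to $f$. Unfolding the other terms gives, for large $\Re s$,
\begin{equation}\label{unfold}
\langle h(\tau)E_k(3\tau,s),f\rangle=3^s(1-3^{-k-2s})L(\varepsilon,k+2s)\int_0^\infty\!\!\int_0^1h\bar f\,y^{4+s}\,\d x\,\d y .
\end{equation}
We also need the action of the involutions. Let $h,h'$ have level 8 and character $\varepsilon$, and put $h_3=h|\left(\begin{smallmatrix}3&0\\0&1\end{smallmatrix}\right)$ and $h^*=h|\left(\begin{smallmatrix}0&-1\\8&0\end{smallmatrix}\right)$. Since $\varepsilon(3)=1$,
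\begin{equation}\label{AL}
(h\,h'_3)|W_3=h_3\,h',\qquad (h\,h'_3)|W_{24}=(h^*)_3\,h'^{*} .
\end{equation}

\begin{lemma}\label{norm}
We have $(4\pi)^5\langle f,f\rangle=2048\sqrt2\,\pi^{-3}L(f,5)L(f\otimes\varepsilon,3)$.
\end{lemma}

\begin{proof}
This is Rankin's method. Let
\[
G=-\frac32+\sum_{n\ge1}\sum_{d\mid n}\varepsilon(d)d^2q^n,\qquad H=\sum_{n\ge1}\sum_{d\mid n}\varepsilon(n/d)d^2q^n .
\]
Then $E_3(\tau,0)=-\pi^3G/(32\sqrt2)$ and $G^*=-8iH$. By \eqref{AL}, the form
\[
\Xi=G(\tau)G(3\tau)-64H(\tau)H(3\tau)=\tfrac94-\tfrac32q-\tfrac32q^2-\tfrac{33}2q^3-\tfrac{129}2q^4-\cdots
\]
lies in $V$. From \eqref{table},
\[
\Xi=-\tfrac34f-\tfrac5{16}h_4-\tfrac5{14}h_6-\tfrac9{112}(e_1-e_2).
\]
Hence $2\langle G(\tau)G(3\tau),f\rangle=\langle\Xi,f\rangle=-\frac34\langle f,f\rangle$. On the other hand, comparing Euler products shows that \eqref{unfold} with $h=G$ equals
\[
3^s(4\pi)^{-5-s}\,\Gamma(s+5)L(f,s+5)L(f\otimes\varepsilon,s+3).
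\]
Put $s=0$.
\end{proof}

\begin{theorem}\label{final}
Equation \eqref{lattice} holds, and therefore so does \eqref{main}.
\end{theorem}

\begin{proof}
Let $\widehat E(\tau,s)=\frac{\sqrt2}\pi(8^{3/2}/\pi)^s\,\Gamma(s+1)E_1(\tau,s)$. Poisson summation gives
\begin{align*}
\widehat E(\tau,s)={}&\frac{\sqrt2}\pi\Bigl(\frac{8^{3/2}y}\pi\Bigr)^s\Gamma(s+1)L(\varepsilon,2s+1)\\
&+\sum_{n\ge1}\sum_{d\mid n}\varepsilon(d)\Bigl(\frac{d^2}{\sqrt8\,n}\Bigr)^s\bigl(J_s^+(nY)q^n-J_s^-(nY)q^{-n}\bigr),
\end{align*}
where
\[
J_s^+(Y)=\frac{Y^s}{\Gamma(s)}\int_0^\infty e^{-Yt}(t+1)^st^{s-1}\d t,\qquad
J_s^-(Y)=\frac{Y^s}{\Gamma(s)}\int_1^\infty e^{-Yt}(t-1)^st^{s-1}\d t .
\]
The same calculation at the cusp $0$ gives the functional equation
\[
\widehat E\bigl(-1/(8\tau),s\bigr)=-i\sqrt8\,\tau\,\widehat E(\tau,-s).
\]
Since $J_s^+=1+O(s^2)$, we have $\widehat E(\tau,0)=\Theta$. The derivative at $s=0$ is
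\begin{equation}\label{derivative}
\begin{aligned}
\mathcal E={}&\frac12\log\frac{8^{3/2}y}\pi-\frac\gamma2+\frac{L'}{L}(\varepsilon,1)+\sum_{n\ge1}e(n)q^n\\
&-\sum_{n\ge1}r(n)q^{-n}\int_1^\infty e^{-nYt}\frac{\d t}t,
\qquad e(n)=\sum_{d\mid n}\varepsilon(d)\log\frac{d^2}{\sqrt8\,n}.
\end{aligned}
\end{equation}
This is a series of the kind studied in \cite{KRY}. The functional equation gives $\Theta^*=-i\Theta$ and $\mathcal E^*=i\mathcal E$.

Let $D$ be the Maass raising operator from weight 1 to weight 5, so that $Dq^j=(j^2-4j/Y+2/Y^2)q^j$. By \eqref{AL}, both $W_3$ and $W_{24}$ exchange the two terms of
\[
\Phi=6\,(D\Theta)(\tau)\,\mathcal E(3\tau)+6\,D\bigl(\Theta(3\tau)\bigr)\,\mathcal E(\tau).
\]
With $h=D\Theta$, the right side of \eqref{unfold} is
\[
3^s(4\pi)^{-5-s}(s+1)(s+2)\Gamma(s+3)L(f,s+3)L(f\otimes\varepsilon,s+3).
\]
Differentiate at $s=0$ and use $L(f,3)=0$. With Lemma \ref{norm} this gives
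\begin{equation}\label{c}
c:=\frac{\langle\Phi,f\rangle}{\langle f,f\rangle}
=\frac{48\sqrt2\,L'(f,3)L(f\otimes\varepsilon,3)}{\pi(4\pi)^5\langle f,f\rangle}=\frac{3\pi^2}{128}\,\frac{L'(f,3)}{L(f,5)} .
\end{equation}

We now compute $c$ from Fourier coefficients. Write $\Phi=\sum\Phi_m(Y)q^m$. At every cusp $\Phi=O(y^{-2}\log y)$. By the holomorphic projection lemma \cite[Prop.~IV.5.1]{GZ}, the cusp form having the same Petersson products as $\Phi$ is
\[
\sum_{m\ge1}m^2b_mq^m,\qquad b_m=\frac{m^3}{24}\int_0^\infty\Phi_m(Y)e^{-mY}Y^4\,\d Y .
\]
It lies in $V$, so it equals $cf+c_4h_4+c_6h_6$ for some $c_4,c_6$. We need the values of
\[
\frac{m^3}{4}\int_0^\infty\Bigl(j^2-\frac{4j}Y+\frac2{Y^2}\Bigr)\phi(Y)\,e^{-mY}Y^4\,\d Y
\]
for three choices of $\phi$. They are elementary:
\[
\begin{array}{ll}
P_2(2j/m-1)&\text{if }\phi=1,\\[2pt]
3-\gamma-\log m&\text{if }\phi=\log Y\text{ and }j=m,\\[2pt]
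2Q_2(2j/m-1)&\text{if }\phi=\int_1^\infty e^{-(j-m)Yt}\,\d t/t\text{ and }j>m .
\end{array}
\]
In the last case the integral of the absolute value is $O(j^{-3})$, so we may integrate termwise. From \eqref{derivative} we obtain
\begin{equation}\label{bm}
b_m=r(m)\bigl(\lambda-\tfrac12\log m\bigr)+r(m/3)\bigl(\lambda-\tfrac12\log3m\bigr)+T_m-2S_m,
\end{equation}
where
\begin{align*}
T_m&=\sum_{\substack{j+n=m\\ j\ge0,\ n\ge1}}\bigl(r(j)e(n/3)+r(j/3)e(n)\bigr)P_2\Bigl(\frac{j-n}m\Bigr),\\
S_m&=\sum_{\substack{j-n=m\\ n\ge1}}\bigl(r(j)r(n/3)+r(j/3)r(n)\bigr)Q_2\Bigl(\frac{j+n}m\Bigr),\\
\lambda&=\frac32+\frac12\log\frac{3\cdot8^{3/2}}{4\pi^2}-\gamma+\frac{L'}L(\varepsilon,1)=\frac32+\frac54\log2-\frac12\log\kappa .
\end{align*}
The last equality is Kronecker's limit formula, $\frac{L'}L(\varepsilon,1)=\gamma-\log\bigl(8\eta^4(i\sqrt2)\bigr)$.

The function $r$ is multiplicative, and $r(2n)=r(n)$. Hence
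\[
S_2=\sum_{x\ge2}r\Bigl(\frac{x^2-1}3\Bigr)Q_2(x),
\]
and $S_1$ is the same sum over odd $x$. Thus $\mathcal G=4S_1-2S_2$. In a nonzero term of $S_m$, an odd $j$ or $n$ is congruent to $1$ or $3$ modulo 8. So if $m\equiv4\pmod8$ then both are even, which gives $S_4=S_2$ and $S_{12}=S_6$.

For the finite sums, note that $e(n)=-(a+\frac32)r(n)\log2$ whenever $2^a\,\|\,n$ and $r(n)\ne0$. This gives
\[
(T_1,T_2,T_4,T_6,T_{12})=\bigl(-\tfrac34,\ -\tfrac54,\ -\tfrac{11}8,\ -\tfrac34,\ \tfrac{19}8\bigr)\log2 .
\]
Comparing \eqref{bm} with \eqref{table}, we find
\begin{align*}
2c_4-4c_6=b_4-b_2&=-\tfrac58\log2,\\
\tfrac{10}3c_4+4c_6=b_{12}-b_6&=\tfrac{13}8\log2,\\
2c+4c_4+c_6=2b_1-b_2&=\lambda+\tfrac14\log2-\mathcal G .
\end{align*}
The first two equations give $c_4=\frac3{16}\log2$ and $c_6=\frac14\log2$. The third becomes
\[
2c=\frac32-\frac12\log\frac\kappa2-\mathcal G,
\]
and with \eqref{c} this is \eqref{lattice}.
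\end{proof}

\begin{example}
The proof also shows that $b_2=c_6-2c_4=-\frac18\log2$, which evaluates the sum without signs. The Chowla--Selberg formula gives $\kappa=\Gamma^4(\frac18)\Gamma^4(\frac38)/(96\pi^4)$, so
\[
\sum_{\substack{x^2-3m^2-6n^2=1\\ x>1}}Q_2(x)=\frac32-\frac38\log2-\frac12\log\frac{\Gamma^4(\frac18)\Gamma^4(\frac38)}{96\pi^4}\approx0.0467 .
\]
The alternating sum is $\mathcal G\approx-0.0403$.
\end{example}

\begin{remark}
Numerically $M(1,5,0)\approx135.34$, $M(1,5,2)\approx0.293$, $M(3,3,0)\approx7.13$, $M^*\approx-0.1130$ and $L'(f,3)\approx1.4089$. Both sides of \eqref{main} are about $17.38$.
\end{remark}

\section{Conclusion}

Formulas \eqref{critical} and \eqref{main}, with the functional equation, express the leading term of $L(f,s)$ at each of $s=1,\dots,5$ through Bessel moments. Kontsevich and Zagier \cite{KZ} explain why the Gross--Zagier formula makes central derivatives of modular $L$-functions into periods, up to powers of $\pi$. Equation \eqref{main} is an explicit case in weight 6. Two questions remain.

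\begin{enumerate}
\item The quotient of the determinant \eqref{main} by $M(1,5,0)$ should be a multiple of the height of the Heegner cycle over $\rho$. Our proof is analytic and does not construct this height. Can the intersection theory of Zhang \cite{Zhang} be extended to the ramified prime 2, so as to explain why no logarithms appear in \eqref{main}?

\item The proof splits a product of six Bessel functions into two cubes, each of which has a modular Laplace transform. Products of seven or more cannot be split in this way. Is there a method that reaches the corresponding conjectures in \cite{Br,BR} when the transforms are not modular?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Be} M.-J. Bertin, \emph{Mesure de Mahler d'hypersurfaces $K3$}, J. Number Theory \textbf{128} (2008), 2890--2913.

\bibitem{Br} D. Broadhurst, \emph{Feynman integrals, $L$-series and Kloosterman moments}, Commun. Number Theory Phys. \textbf{10} (2016), 527--569.

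\bibitem{BR} D. Broadhurst and D. P. Roberts, \emph{Quadratic relations between Feynman integrals}, PoS \textbf{LL2018} (2018), 053.

\bibitem{Ch} P.-H. Chuang, \emph{On the periods of twisted moments of the Kloosterman connection}, with an appendix joint with J.-D. Yu, Ramanujan J. \textbf{65} (2024), 1227--1277.

\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Ir} B. W. J. Irwin, \emph{Vitrify Exact Learning: Gems, Issue 1}, arXiv:2611.38958, \S2.4.

\bibitem{KZ} M. Kontsevich and D. Zagier, \emph{Periods}, in Mathematics Unlimited---2001 and Beyond, Springer, 2001, 771--808.

\bibitem{KRY} S. Kudla, M. Rapoport and T. Yang, \emph{On the derivative of an Eisenstein series of weight one}, Int. Math. Res. Not. (1999), 347--385.

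\bibitem{LTY} Z. L. Lim, F.-T. Tu and J.-D. Yu, \emph{Galois representations and modularity for twisted moments of Kloosterman sums}, arXiv:2609.13576.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}.

\bibitem{Me} A. Mellit, \emph{Higher Green's functions for modular forms}, arXiv:0804.3184.

\bibitem{PS} C. Peters and J. Stienstra, \emph{A pencil of $K3$-surfaces related to Ap\'ery's recurrence for $\zeta(3)$ and Fermi surfaces for potential zero}, in Arithmetic of Complex Manifolds, Lecture Notes in Math. \textbf{1399}, Springer, 1989, 110--127.

\bibitem{RWZ} M. Rogers, J. G. Wan and I. J. Zucker, \emph{Moments of elliptic integrals and critical $L$-values}, Ramanujan J. \textbf{37} (2015), 113--130.

\bibitem{Zhang} S. Zhang, \emph{Heights of Heegner cycles and derivatives of $L$-series}, Invent. Math. \textbf{130} (1997), 99--152.

\bibitem{Zh1} Y. Zhou, \emph{Wick rotations, Eichler integrals, and multi-loop Feynman diagrams}, Commun. Number Theory Phys. \textbf{12} (2018), 127--192.

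\bibitem{Zh2} Y. Zhou, \emph{Hilbert transforms and sum rules of Bessel moments}, Ramanujan J. \textbf{48} (2019), 159--172.

\end{thebibliography}

\end{document}
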